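\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\sci}{\chi_{s}'(G)}
\newcommand{\ac}[2]{#1{:}#2}
\newcommand{\mycase}[2]{\medskip\noindent\textit{Case #1: #2}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\mad}{mad}
\tikzset{dot/.style={inner sep=1.7pt, outer sep=0pt, circle, fill}}

\begin{document}

\title{A Sharp Sparsity Condition for Strong 5-Edge-Coloring\\ of Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong chromatic index $\sci$ is the minimum number of induced matchings that partition the edges of a graph $G$.
DeOrsey \textit{et al.}\ [On the strong chromatic index of sparse graphs, \textit{Electron.\ J.\ Combin.}\ 25(3) (2018)] proved that a subcubic graph $G$ with $\mad(G)<2+\frac17$ has $\sci\le5$ unless it contains one of three small graphs, and they expected that the bound could be raised.
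We exhibit a fourth obstruction, with maximum average degree exactly $2+\frac17$.
We then prove that a subcubic graph $G$ with $\mad(G)<2+\frac16$ has $\sci\le5$ if and only if it contains none of these four graphs.
The constant $2+\frac16$ is best possible.
It follows that subcubic planar graphs of girth at least $26$ are strongly $5$-edge-colorable, where the best previous bound was $30$.
The proof combines the potential method with discharging and uses no computer.
\end{abstract}

\section{Introduction}

An edge-coloring of a graph $G$ is \emph{strong} if every color class is an induced matching.
Equivalently, for each edge $uv$, the edges incident to $u$ or $v$ all have different colors.
The \emph{strong chromatic index} $\sci$, introduced by Fouquet and Jolivet~\cite{FJ}, is the minimum number of colors in such a coloring.

We study \emph{subcubic} graphs, that is, graphs of maximum degree at most three.
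Andersen~\cite{Andersen} and Hor\'ak, Qing, and Trotter~\cite{HQT} showed that ten colors suffice for these graphs, and Kostochka \textit{et al.}~\cite{KLRSWY} showed that nine suffice in the planar case.
Sparser graphs need fewer colors.
Write $\mad(G)$ for the largest average degree of a subgraph of $G$.
Hocquard, Montassier, Raspaud, and Valicov~\cite{HMRV} proved that a subcubic graph has $\sci\le6$ if $\mad(G)<\frac73$ and $\sci\le7$ if $\mad(G)<\frac52$, and both bounds are sharp.
Results of this kind apply to planar graphs through a standard consequence of Euler's Formula.

\begin{prop}\label{prop:mad}
A planar graph $G$ of girth at least $g$ satisfies $\mad(G)<\frac{2g}{g-2}$.
\end{prop}

Two adjacent vertices of degree three already force five colors, so five is the last case to consider.
Borodin and Ivanova~\cite{BI} proved that five colors suffice for subcubic planar graphs of girth at least $41$.
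Related results for larger degrees are due to Chang, Montassier, P\^echer, and Raspaud~\cite{CMPR}, Wang and Zhao~\cite{WZ}, and Chang and Duh~\cite{CD}.

Some graphs with a single cycle need six colors.
Let $S_3$ and $S_7$ be the cycles of lengths $3$ and $7$ with a pendant edge added at every vertex, and let $S_4$ be the $4$-cycle with pendant edges added at two consecutive vertices.
To our knowledge the following computer-assisted theorem is the strongest known; its girth bound is also the one quoted in the recent paper~\cite{KLX}.

\begin{thm}[DeOrsey \textit{et al.}~\cite{DeOrsey}]\label{thm:old}
A subcubic graph $G$ has $\sci\le5$ in each of the following cases.
\begin{enumerate}
\item $\mad(G)<2+\frac17$, and none of $S_3$, $S_4$, $S_7$ is a subgraph of $G$.
\item $G$ is planar of girth at least $30$.
\end{enumerate}
\end{thm}

Let $\Theta_{a,b,c}$ consist of three internally disjoint paths, with $a$, $b$, and $c$ edges, between two vertices.
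Let $\ex_3(F)$ be obtained from $F$ by adding a pendant edge at each vertex of degree two.
The authors of~\cite{DeOrsey} noted that $\ex_3(\Theta_{4,4,5})$ needs six colors and has maximum average degree $2+\frac16$.
They suggested that $2+\frac17$ is not sharp, and they discussed what would be needed to reach $2+\frac16$.

In fact the first item of Theorem~\ref{thm:old} is sharp as stated.
Let $T$ be obtained from $\ex_3(\Theta_{2,5,8})$ by deleting the leaf at the middle vertex of the path of length two; see Figure~\ref{fig:T}.
This graph contains none of $S_3$, $S_4$, $S_7$, and $\mad(T)=\frac{30}{14}=2+\frac17$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) node[dot,label=left:{$u$}]{} -- (4,0) node[dot,label=above:{$b$}]{} -- (8,0) node[dot,label=right:{$v$}]{};
\draw (0,0)--(1,1)--(7,1)--(8,0);
\foreach \x in {1,...,7} {\draw (\x,1) node[dot]{} -- (\x,1.5) node[dot]{};}
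\draw (0,0)--(1.6,-0.8)--(6.4,-0.8)--(8,0);
\foreach \x in {1.6,3.2,4.8,6.4} {\draw (\x,-0.8) node[dot]{} -- (\x,-1.3) node[dot]{};}
\end{tikzpicture}
\caption{The fourth obstruction $T$.}\label{fig:T}
\end{figure}

\begin{prop}\label{prop:sharp}
None of $S_3$, $S_4$, $S_7$, $T$, and $\ex_3(\Theta_{4,4,5})$ has a strong $5$-edge-coloring.
\end{prop}

Our main theorem shows that $T$ is the only new obstruction below $2+\frac16$.

\begin{thm}\label{thm:main}
Let $G$ be a subcubic graph.
\begin{enumerate}
\item If $\mad(G)<2+\frac16$, then $\sci\le5$ if and only if $G$ contains none of $S_3$, $S_4$, $S_7$, and $T$ as a subgraph.
\item If $G$ is planar with girth at least $26$, then $\sci\le5$.
\end{enumerate}
\end{thm}

In particular, five colors suffice for every subcubic graph of girth at least $8$ with $\mad(G)<2+\frac16$.
The graph $\ex_3(\Theta_{4,4,5})$ has girth $8$, so the constant $2+\frac16$ is best possible both here and in the theorem.
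We do not claim that the girth bound $26$ is optimal.

We view strong $5$-edge-colorings as maps to the Petersen graph.
The use of non-backtracking walks in odd graphs for this problem comes from~\cite{CMPR,WZ}; see also~\cite{LMSS}.
We also use the potential method of Kostochka and Yancey~\cite{KY}, which Dvo\v{r}\'ak and Postle~\cite{DP} applied to homomorphisms to the $5$-cycle.
It lets us shorten a path by five edges before applying induction, and the restored edges then give enough freedom to color a third path attached to it.
This replaces the computer search of~\cite{DeOrsey}.

Section~\ref{sec:walks} collects facts about walks and proves Proposition~\ref{prop:sharp}.
Section~\ref{sec:marked} proves a coloring theorem for graphs with some precolored vertices, and Section~\ref{sec:sparse} deduces Theorem~\ref{thm:main}.

\subsection{Preliminaries and Notation}

Graphs are finite, and they are simple except for the marked graphs of Section~\ref{sec:marked}.
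A \emph{$j$-vertex} is a vertex of degree $j$.
The length $|Q|$ of a path or cycle $Q$ is its number of edges.

The vertices of the Petersen graph $P$ are the $2$-subsets of $\{1,\dots,5\}$, written $12,13,\dots$, and disjoint sets are adjacent.
The \emph{label} of an edge $AB$ is the element outside $A\cup B$.
Each edge gives two opposite \emph{arcs}.
The arc $\alpha=(A,B)$ has \emph{tail} $A$, \emph{head} $B$, and \emph{reverse} $\bar\alpha=(B,A)$.
There are $30$ arcs.
We write $\ac{x}{k}$ for the arc with head $x$ and label $k$, we write $\ac{x}{j,k}$ for two such arcs, and $\ac{x}{*}$ stands for all three arcs with head $x$.

All \emph{walks} are non-backtracking.
We use the following standard facts.
The graph $P$ has girth five, so its hexagons are induced and two vertices have at most one common neighbor.
The group $\Gamma$ of permutations of $\{1,\dots,5\}$ is transitive on the walks of length three, and each such walk lies on exactly one hexagon.
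A walk is \emph{hexagonal} if it runs around one hexagon, possibly several times.
Thus every hexagonal walk is equivalent under $\Gamma$ to an initial segment of
\[
12,\ 34,\ 15,\ 23,\ 14,\ 35,\ 12,\ 34,\ 15,\ 23,\ \dots.
\]

\section{Walks in the Petersen Graph}\label{sec:walks}

Let $L_\ell(\alpha)$ be the set of last arcs of the walks of length $\ell$ with first arc $\alpha$.
Table~\ref{tab:L} gives these sets for $\alpha=(12,34)$, and the sets for other arcs are obtained by permuting $\{1,\dots,5\}$.
Each row is found from the previous one by taking one more step.
Wang and Zhao~\cite{WZ} showed that nine is the first length at which every arc is reached.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccccc|c}
$\ell$ & 12 & 34 & 15 & 25 & 35 & 45 & 13 & 14 & 23 & 24 & $f(\ell)$\\ \hline
1 & & 5 & & & & & & & & & 29\\
2 & & & 2 & 1 & & & & & & & 28\\
3 & & & & & & & 4 & 3 & 4 & 3 & 26\\
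4 & & & & & 1,2 & 1,2 & 5 & 5 & 5 & 5 & 22\\
5 & 3,4 & & 3,4 & 3,4 & 1,2 & 1,2 & 2 & 2 & 1 & 1 & 16\\
6 & 3,4 & $*$ & 3,4 & 3,4 & 4 & 3 & $*$ & $*$ & $*$ & $*$ & 7\\
7 & 5 & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & 2\\
8 & $*$ & 1,2 & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & 1\\
$\ge9$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & $*$ & 0
\end{tabular}
\caption{The labels of the arcs in $L_\ell(12,34)$, listed by head, and $f(\ell)=30-|L_\ell(12,34)|$.}\label{tab:L}
\end{table}

Let $M_{p,q}(\alpha,\beta)$ be the set of arcs $\ac{x}{k}$ for which there are $\ac{x}{i}\in L_p(\alpha)$ and $\ac{x}{j}\in L_q(\beta)$ with $i,j,k$ distinct.
These are the arcs by which a third walk can arrive at the common end of two walks of lengths $p$ and $q$ that start with $\alpha$ and $\beta$.
For example,
\begin{equation}\label{eq:44}
M_{4,4}\bigl((12,35),(12,45)\bigr)=\{\ac{34}{5},\ \ac{15}{2},\ \ac{25}{1}\}.
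\end{equation}
If $\alpha'$ can follow $\alpha$ in a walk, then $L_{\ell+1}(\alpha)\supseteq L_\ell(\alpha')$.
Hence a lower bound on $|M_{p,q}|$ that holds for all starting arcs also holds for larger $p$ and $q$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Each of $S_3$ and $S_4$ has six edges that must receive different colors.
Given a strong $5$-edge-coloring of one of the other graphs, map each $3$-vertex to the pair of colors missing at it.
A path of $3$-vertices then becomes a walk in $P$ whose labels are the colors of its edges.
For $S_7$ we would get $\alpha\in L_8(\alpha)$ for some arc $\alpha$, contrary to Table~\ref{tab:L}.

In the two remaining graphs we may assume that the path of length five starts with $(12,34)$.
The graph $\ex_3(\Theta_{4,4,5})$ is then excluded because the set \eqref{eq:44} is disjoint from $L_5(12,34)$.

In $T$, we may also assume that $ub$ has color $3$ and $bv$ has color $1$.
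The path of length eight then starts with $(12,35)$.
The image of $v$ contains $3$ but not $1$, so it is $23$, $34$, or $35$.
The path of length five does not end with label $1$, so by Table~\ref{tab:L} it ends with $\ac{35}{2}$.
Therefore the path of length eight ends with $\ac{35}{4}=(12,35)$, its own first arc, which is impossible.
\end{proof}

A set of arcs is \emph{$r$-good} if it meets $L_r(\gamma)$ for every arc $\gamma$.
An $r$-good set is also $(r+1)$-good.

\begin{lem}\label{lem:good}
Let $M$ be a set of arcs.
\begin{enumerate}[(a)]
\item If $|M|\ge2$, then $M$ is $8$-good. If $M$ has two different heads, then it is $7$-good.
\item $M$ is $6$-good if it contains some $\ac{x}{*}$, or if it has six different heads, or if it has two heads $x,y$ that each occur twice and a third head adjacent to exactly one of $x,y$.
\item $M$ is $5$-good if, for some $x,y$ with $|x\cap y|=1$, it contains $\ac{x}{*}$ and both arcs $\ac{y}{k}$ with $k\notin x\cup y$.
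\item The set $M_0=\{\ac{13}{2},\ \ac{14}{2},\ \ac{23}{1},\ \ac{24}{1},\ \ac{15}{3,4},\ \ac{25}{3,4}\}$ is $5$-good.
\end{enumerate}
\end{lem}

\begin{proof}
The hypotheses of (a)--(c) are invariant under $\Gamma$, so there we may take $\gamma=(12,34)$.
Part (a) is immediate from Table~\ref{tab:L}.
For (b), the arcs outside $L_6(\gamma)$ are $\ac{12}{5}$, $\ac{15}{2}$, $\ac{25}{1}$, $\ac{35}{1,2}$, and $\ac{45}{1,2}$.
The vertex $12$ is adjacent to both $35$ and $45$, while $15$ and $25$ are adjacent to neither.
So $M$ is not contained in this set.
For (c), every vertex other than $34$ is a head in $L_5(\gamma)$.
If $x=34$, then $L_5(\gamma)$ contains $\ac{y}{1}$ or $\ac{y}{2}$, and this arc is in $M$.

For (d), suppose that $\gamma=(A,B)$ and that $L_5(\gamma)$ misses $M_0$.
By Table~\ref{tab:L}, if $L_5(\gamma)$ has at most one arc with head $x$, then either $x=B$, or $x$ meets both $A$ and $B$ and the label of that arc lies in $A$.
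This applies to $x=15$ and $x=25$.
By symmetry assume $15\ne B$.
Then $\ac{15}{2}\in L_5(\gamma)$, so $A\in\{12,25\}$.
Hence $25\ne B$, and likewise $A\in\{12,15\}$.
Thus $A=12$ and $B\in\{35,45\}$.
But now $L_5(\gamma)$ contains $\ac{13}{2}$ or $\ac{14}{2}$, a contradiction.
\end{proof}

The next lemma is the basis of our main reduction.

\begin{lem}\label{lem:key}
Let $(p,q,r)$ be one of
\[
(5,1,8),\quad(4,2,7),\quad(3,3,7),\quad(5,3,6),\quad(4,4,6),\quad(5,4,5).
\]
Suppose that $\alpha$ and $\bar\beta$ are the first and last arcs either of a walk of length $p+q-5$ or of a hexagonal walk of length $p+q$.
Then $M_{p,q}(\alpha,\beta)$ is $r$-good.
\end{lem}

\begin{proof}
Up to symmetry, a walk of length $p+q-5\le4$ is an initial segment of $12,34,15,23,14$ or of $12,34,15,23,45$.
So we may take $\alpha=(12,34)$, and $\beta$ is as in Table~\ref{tab:key}.
The last column of that table follows from the column before it and row $p$ of Table~\ref{tab:L}.
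In every row, Lemma~\ref{lem:good} shows that the arcs in the last column form an $r$-good set.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|l|l}
$(p,q,r)$ & walk & $\beta$ & some arcs of $L_q(\beta)$ & some arcs of $M_{p,q}(\alpha,\beta)$\\ \hline
$(5,1,8)$ & short & $(34,12)$ & 12:5 & 12:3,4\\
 & hex. & $(12,35)$ & 35:4 & 35:1,2\\ \hline
$(4,2,7)$ & short & $(34,12)$ & 35:4\quad 45:3 & 35:1\quad 45:1\\
 & hex. & $(12,35)$ & 14:2\quad 24:1 & 14:3\quad 24:3\\ \hline
$(3,3,7)$ & short & $(34,12)$ & 13:2\quad 14:2 & 13:5\quad 14:5\\
 & hex. & $(12,35)$ & 13:5\quad 23:5 & 13:2\quad 23:1\\ \hline
$(5,3,6)$ & short & $(23,15)$ & 12:5\quad 25:1\quad 13:5 & 12:3,4\quad 25:3,4\quad 13:4\\
 & hex. & $(15,34)$ & 35:4\quad 45:3\quad 13:4 & 35:1,2\quad 45:1,2\quad 13:5\\ \hline
$(4,4,6)$ & short & $(23,15)$ & 45:2,3 & 45:$*$\\
 & hex. & $(15,34)$ & 13:2\ \ 14:2\ \ 23:1\ \ 24:1\ \ 35:2\ \ 45:2 & 13:4\ \ 14:3\ \ 23:4\ \ 24:3\ \ 35:4\ \ 45:3\\ \hline
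$(5,4,5)$ & short & $(14,23)$ & 25:1,4\quad 35:1,4 & 25:$*$\quad 35:1,4\\
 & short & $(45,23)$ & 12:4,5\quad 13:4,5 & 12:$*$\quad 13:4,5\\
 & hex. & $(23,15)$ & 45:2,3\quad 35:4 & 45:$*$\quad 35:1,2
\end{tabular}
\caption{The cases of Lemma~\ref{lem:key}, with $\alpha=(12,34)$. A short walk has length $p+q-5$.}\label{tab:key}
\end{table}

\begin{lem}\label{lem:count}
Let $\alpha$ and $\beta$ be arcs.
\begin{enumerate}[(a)]
\item If $p,q\le8$ and $p+q\ge11$, then $|M_{p,q}(\alpha,\beta)|\ge7$.
\item If $p\ge6$ and $q\ge7$, then $|M_{p,q}(\alpha,\beta)|\ge25$.
\item At least $24$ arcs lie in $L_2(\bar\gamma)$ for some $\gamma\in M_{6,6}(\alpha,\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $L_q(\beta)$ contains $\ac{x}{*}$, then $\ac{x}{k}$ is in $M_{p,q}(\alpha,\beta)$ exactly when its reverse is in $L_{p+1}(\alpha)$.
For $q\ge7$ this holds at all heads but one, so $|M_{p,7}|\ge|L_{p+1}|-3$.
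This gives $|M_{6,7}|\ge25$, which proves (b), and also $|M_{4,7}|\ge11$.
For $M_{3,8}$, the exceptional head has two arcs in $L_8(\beta)$ and at most one in $L_3(\alpha)$.
At most one arc is lost there, so $|M_{3,8}|\ge|L_4|-1=7$.
Finally, order the three labels at each head cyclically, and for each $k$ try the next two labels as $i$ and $j$.
Each arc missing from $L_p(\alpha)$ or $L_q(\beta)$ spoils one attempt, so $|M_{5,6}|\ge30-f(5)-f(6)=7$.
This proves (a).

For (c), let $D$ be the set of reverses of the arcs outside $M_{6,6}(\alpha,\beta)$.
An arc $(y,z)$ is not counted exactly when the two arcs into $y$ other than $(z,y)$ both lie in $D$.
So we must show that at most six pairs of arcs in $D$ have a common head.
Write $\alpha=(A,B)$ and $\beta=(A',B')$.

Suppose $B\ne B'$.
By Table~\ref{tab:L}, $L_6(\alpha)$ has a single arc at each of two heads.
At every other head $x$ it lacks at most the arc $(B,x)$.
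The same holds for $\beta$ and $B'$.
Hence at all but at most four heads, the two sets each have at least two arcs and do not lack the same arc.
At such a head $x$ we have $\ac{x}{*}\subseteq M_{6,6}(\alpha,\beta)$.
Thus $D$ has at most four tails, and there are at most $\binom42=6$ pairs.

Suppose $B=B'$.
We may take $\alpha=(12,34)$ and $\beta\in\{(12,34),(15,34)\}$.
Then $D$ contains the six arcs from $12,15,25$ to vertices other than $34$, and these have different heads.
If $\beta=(12,34)$, the other arcs of $D$ are the six arcs leaving $35$ and $45$, and there are five pairs.
If $\beta=(15,34)$, they are $(35,12)$, $(45,12)$, $(23,15)$, and $(24,15)$, and there are two pairs.
\end{proof}

\section{Coloring Sparse Marked Graphs}\label{sec:marked}

In this section we prove a statement that is better suited to induction than Theorem~\ref{thm:main}.

Regard each edge of a multigraph, with loops allowed, as a pair of \emph{darts}, one at each end.
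A \emph{marked graph} is a multigraph in which each vertex is either \emph{ordinary} or \emph{rigid}.
Ordinary vertices have degree at most three.
Rigid vertices have any degree, and each dart $h$ at a rigid vertex has a prescribed arc $\pi(h)$ of $P$.
A \emph{coloring} assigns an arc $\varphi(h)$ to every dart $h$ so that
\begin{enumerate}[(C1)]\setlength{\itemsep}{0em}
\item the two darts of an edge receive opposite arcs;
\item the darts at an ordinary vertex receive different arcs with a common tail;
\item for each rigid vertex $z$ there is $g_z\in\Gamma$ with $\varphi(h)=g_z\pi(h)$ for all darts $h$ at $z$.
\end{enumerate}
A coloring of a subgraph $F$ extends to all darts at vertices of $F$ in accordance with (C2) and (C3), and we always take it to be so extended.
Consider a path of length $\ell$ with ordinary inner vertices, whose end darts have received arcs $\alpha$ and $\beta$.
It can be colored exactly when $\bar\beta\in L_\ell(\alpha)$.

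The \emph{potential} of a marked graph $F$ with $n_o$ ordinary vertices, $n_r$ rigid vertices, and $m$ edges is
\[
\rho(F)=13n_o+7n_r-12m.
\]
A subgraph is \emph{ordinary} if all its vertices are.
An ordinary cycle of length $\ell$ has potential $\ell$, and a cycle with one rigid vertex has potential $\ell-6$.
An \emph{ear} of $F$ is a path, possibly closed, whose ends are in $F$, whose edges are not in $F$, and whose inner vertices are ordinary and outside $F$.
Adding an ear of length $\ell$ changes the potential by $\ell-13$.

A cycle is \emph{bad} if it has at most one rigid vertex and has no coloring.
By Table~\ref{tab:L}, a cycle of positive potential is bad exactly in the following cases.
\begin{enumerate}[(B1)]\setlength{\itemsep}{0em}
\item It is ordinary and has length $1$, $2$, $3$, $4$, or $7$.
\item It has length $7$ and one rigid vertex, whose two prescribed arcs are different and have a common tail.
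\item It has length $8$ and one rigid vertex, whose two prescribed arcs are opposite.
\end{enumerate}

\begin{thm}\label{thm:marked}
If a marked graph has no bad cycle and all its nonempty subgraphs have positive potential, then it has a coloring.
\end{thm}

For the rest of this section, let $H$ be a counterexample with the fewest edges and, subject to this, the fewest vertices.
Then $H$ is connected and every proper subgraph of $H$ has a coloring.

\subsection{Reducible Configurations}

Given a subgraph $F$ with a coloring $\varphi$, we \emph{contract} $F$ as follows.
Delete the edges of $F$, identify its vertices into one rigid vertex, and prescribe the arc $\varphi(h)$ to each dart $h$ at the new vertex.
A coloring of the result gives a coloring of the original marked graph in which $F$ is colored by $g\varphi$ for some $g\in\Gamma$.
The contraction changes the potential of each subgraph containing $F$ by $7-\rho(F)$.

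\begin{lem}\label{lem:gap}
If $F$ is a proper subgraph of $H$ with at least one edge, then $\rho(F)\ge6$.
If moreover $\rho(F)\le7$, then $H$ is the union of $F$ and one ear.
\end{lem}

\begin{proof}
Suppose $\rho(F)\le7$.
Color $F$ and contract it.
The result has fewer edges than $H$, has no coloring, and satisfies the potential condition.
So it has a bad cycle.
This cycle passes through the new vertex and is of type (B2) or (B3).
Thus $F$ has an ear $Q$ of length $7$ or $8$, and $\rho(F\cup Q)\le\rho(F)-5\le2$.
If $F\cup Q\ne H$, the same argument applied to $F\cup Q$ gives a subgraph of negative potential.
Hence $H=F\cup Q$, and $\rho(F)\ge\rho(H)+5\ge6$.
\end{proof}

The graph $H$ has no cut-edge, since we could color the two sides and apply an element of $\Gamma$ to one of them to satisfy (C1).
In particular its minimum degree is at least two.
A \emph{node} is a rigid vertex or an ordinary $3$-vertex.
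Since $H$ has no bad cycle, it is not an ordinary cycle, so it has a node.
The edges of $H$ split into \emph{threads}, which are paths, possibly closed, whose ends are nodes and whose inner vertices are ordinary $2$-vertices.
To \emph{delete} a thread is to remove its edges and inner vertices.

\begin{lem}\label{lem:cut}
Every thread has two different ends and has length at most $8$.
If $X$ is a nonempty proper subset of the nodes, then $\sum f(|Q|)\ge30$, where the sum is over the threads $Q$ with exactly one end in $X$.
\end{lem}

\begin{proof}
A closed thread at an ordinary node would give a cut-edge.
A closed thread at a rigid node is a cycle that is not bad, so it can be colored to match any coloring of the rest of $H$.
A thread of length at least $9$ can be deleted and then colored last, by Table~\ref{tab:L}.

For the last statement, delete the threads in the sum and color what remains.
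Apply a uniformly random element of $\Gamma$ to the components containing $X$.
A deleted thread $Q$ then fails to be colorable with probability $f(|Q|)/30$.
Some thread must always fail, so these probabilities sum to at least $1$.
\end{proof}

Since $f(3)+f(8)$, $f(4)+f(7)$, and $f(5)+f(6)$ are all less than $30$, we obtain:
\begin{equation}\label{eq:two}
\text{if exactly two threads leave $X$, then their lengths sum to at most $10$.}
\end{equation}

\begin{lem}\label{lem:theta}
$H$ is not an ordinary graph $\Theta_{a,b,c}$.
\end{lem}

\begin{proof}
Suppose that it is, with $a\le b\le c\le8$.
Then $a+b+c\ge14$ because $\rho(H)>0$, and no two of $a,b,c$ sum to $7$.
Map one node to $12$ and the other to $y$.
In the table below, $i\to j$ denotes a thread with first label $i$ and last label $j$.
It is followed by the lengths for which Table~\ref{tab:L} provides such a walk from $12$ to $y$.
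\[
\begin{array}{c|c|ll|ll|ll}
\text{row}&y& \multicolumn{2}{c|}{\text{first thread}}&\multicolumn{2}{c|}{\text{second thread}}&\multicolumn{2}{c}{\text{third thread}}\\ \hline
1&34&5\to5&1,6,7&3\to1&4,5,7,8&4\to2&4,5,7,8\\
2&13&3\to2&2,7,8&4\to5&3,6,7,8&5\to4&3,6,7,8\\
3&13&3\to2&2,7,8&4\to4&4,6,7,8&5\to5&4,6,7,8\\
4&13&4\to5&3,6,7,8&3\to4&5,6,7,8&5\to2&5,6,7,8\\
5&13&5\to5&4,6,7,8&3\to4&5,6,7,8&4\to2&5,6,7,8\\
6&12&3\to4&5,6,8&4\to5&5,6,8&5\to3&5,6,8
\end{array}
\]
If $a=1$, use row 1, and if $a=2$, use row 3.
If $a=3$, use row 2 for $(3,3,8)$ and row 4 otherwise.
Use row 1 for $(4,4,6)$, row 3 for $(4,4,7)$ and $(4,4,8)$, and row 6 for $(5,5,5)$.
Row 5 covers the remaining cases.
So $H$ has a coloring, a contradiction.
\end{proof}

A \emph{short cycle} is an ordinary cycle of length at most $9$.
Each short cycle has at least two nodes, as $H$ has no cut-edge.

\begin{lem}\label{lem:short}
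Let $C$ be a short cycle.
\begin{enumerate}[(a)]
\item $|C|\in\{8,9\}$, no thread outside $C$ has both ends on $C$, and $C$ is disjoint from every other short cycle.
\item Suppose that $C$ has exactly two nodes. Then each thread leaving $C$ has length at most $7$, and it has length at most $4$ if $|C|=9$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|C|\le7$, then Lemma~\ref{lem:gap} shows that $H$ is $C$ plus an ear.
If $C$ has an ear $Q$ of length at most $8$, then $\rho(C\cup Q)\le4$, so $H=C\cup Q$ by Lemma~\ref{lem:gap}.
Both conclusions contradict Lemma~\ref{lem:theta}.
This proves (a), since another short cycle meeting $C$ would share an edge with $C$ and contain such an ear.

For (b), let the nodes be $u$ and $w$, and let the two threads of $C$ have lengths $a\le b$.
Suppose first that $a\le2$.
Delete the longer thread and color the rest of $H$, so that the deleted thread must start with $(12,34)$.
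If $a=1$, it must end at $35$ or $45$, and $b\ge7$.
If $a=2$, it must end at $13$, $14$, $23$, or $24$, and $b\ge6$.
In both cases Table~\ref{tab:L} allows every last label, so $H$ has a coloring, a contradiction.

Thus $(a,b)$ is $(4,4)$, $(3,5)$, $(3,6)$, or $(4,5)$.
Let $R$ be the third thread at $u$; by (a), its other end is not on $C$.
Delete $u$ and its three threads, and color the rest so that the dart at $w$ outside $C$ receives $(12,34)$.
The two darts of $C$ at $w$ may receive $(12,35)$ and $(12,45)$ in either order.
Let $M$ be the union of the two corresponding sets $M_{a,b}$.
It is invariant under the transpositions $(1\,2)$ and $(3\,4)$, and it is not $|R|$-good because $H$ has no coloring.

If $(a,b)=(4,4)$, then $M$ is $8$-good by \eqref{eq:44}, so $|R|\le7$.
In the other cases, note that $\ac{13}{5},\ac{15}{3}\in L_3(12,35)$ and $\ac{13}{4},\ac{15}{4}\in L_4(12,35)$.
Also $L_5(12,45)$ and $L_6(12,45)$ both contain $\ac{13}{4,5}$ and $\ac{15}{2}$.
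So $M$ contains $\ac{13}{2}$ and one of $\ac{15}{3}$, $\ac{15}{4}$.
By invariance $M\supseteq M_0$, and Lemma~\ref{lem:good}(d) gives $|R|\le4$.
The same argument applies at $w$.
\end{proof}

For a node $v$, let $s(v)$ be the sum of the lengths of the threads at $v$.
An ordinary node $u$ is \emph{heavy} if $s(u)\ge14$ and $u$ is not on a short cycle.

\begin{lem}\label{lem:heavy}
The threads at a heavy node have lengths $(1,6,7)$, $(1,7,7)$, or $(2,6,6)$.
\end{lem}

\begin{proof}
Suppose that a heavy node $u$ has threads of other lengths $a\le b\le c$.
Then some triple $(p,q,r)$ of Lemma~\ref{lem:key} satisfies $p\le b$, $q\le a$, and $r\le c$.
Indeed, if $c\ge7$, take $(5,1,8)$, $(4,2,7)$, or $(3,3,7)$ according as $a=1$, $a=2$, or $a\ge3$.
If $c=6$, take $(5,3,6)$ or $(4,4,6)$ according as $a=3$ or $a\ge4$.
If $c=5$, take $(5,4,5)$.

Let $R$ be the thread of length $c$, and let $H-R$ be the result of deleting it.
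Let $W$ consist of the first $p$ edges, starting from $u$, of the thread of length $b$, and the first $q$ edges of the thread of length $a$.
The ends of $W$ are different.
Otherwise $W$ would be a short cycle through $u$, or a cycle with one rigid vertex and potential at most $3$, contrary to Lemma~\ref{lem:gap}.

Let $H'$ be obtained from $H-R$ by replacing $W$ with a path $W'$ of length $p+q-5$.
The path $W'$ has the same end darts as $W$ and has ordinary inner vertices.
Consider any coloring of $H'$, or any coloring of $H-R$ in which $W$ follows a hexagonal walk.
By Lemma~\ref{lem:key}, the arcs $\alpha,\beta$ on the end darts of $W$ give a $c$-good set $M_{p,q}(\alpha,\beta)$.
Whatever arc is on the far dart of $R$, we can then color $W\cup R$ and obtain a coloring of $H$.
Therefore
\begin{equation}\label{eq:no}
\text{$H'$ has no coloring, and no coloring of $H-R$ is hexagonal on $W$.}
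\end{equation}

A subgraph of $H'$ containing $W'$ has potential $\rho(F)-5$ for a subgraph $F$ of $H-R$, and this is positive by Lemma~\ref{lem:gap}.
Any other subgraph of $H'$ has at least as many inner vertices of $W'$ as edges of $W'$, so it too has positive potential if it is nonempty.
By the minimality of $H$, there is a bad cycle $C'$ in $H'$, and $C'$ contains $W'$.
Let $C$ be the corresponding cycle of $H-R$, so that $W\subseteq C$ and $|C|=|C'|+5$.

\mycase{1}{$C'$ is of type (B1).}
Since $u$ is not on a short cycle, $|C|=12$.
Color $C$ by going twice around a hexagon, and contract $C$ in $H-R$.
Potentials drop by at most $5$, so they remain positive by Lemma~\ref{lem:gap}.
Every arc prescribed at the new vertex goes from the hexagon to a vertex outside it.
No two such arcs are opposite, and two with a common tail are equal.
So the contraction creates no bad cycle, and by minimality the contracted graph has a coloring.
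This gives a coloring of $H-R$ that contradicts \eqref{eq:no}.

\mycase{2}{$C'$ is of type (B2) or (B3).}
Now $\rho(C)\le7$, so Lemma~\ref{lem:gap} shows that $H$ is $C$ plus an ear.
This ear must be $R$, so $H-R=C$.
Let $\gamma$ and $\delta$ be the arcs prescribed on the darts of $C$ at its rigid vertex.
In type (B2) we have $|C|=12$, and $\bar\delta,\gamma$ are consecutive arcs of a hexagon.
In type (B3) we have $|C|=13$ and $\bar\delta=\gamma$.
In both cases a hexagonal walk of length $|C|$ starts with $\gamma$ and ends with $\bar\delta$.
It colors $C$, which again contradicts \eqref{eq:no}.
\end{proof}

\begin{lem}\label{lem:neighbor}
Suppose that the shortest thread at a heavy node $u$ leads to an ordinary node $w$.
Then the other two threads at $w$ have total length at most $10$.
\end{lem}

\begin{proof}
Let $Q$ be the shortest thread at $u$.
By Lemma~\ref{lem:heavy}, a second thread from $u$ to $w$ would put $u$ on a short cycle, so there is none.
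Delete $u$, $w$, and their five threads, and color the rest of $H$.
By Lemma~\ref{lem:count}(b) and (c), at least $24$ arcs occur as the last arc of $Q$, directed toward $w$, in some extension to the three threads at $u$.
If the other two threads at $w$ have total length at least $11$, then by Lemma~\ref{lem:count}(a) at least $7$ choices of this last arc extend to those two threads.
Since $24+7>30$, the graph $H$ has a coloring, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:marked}}

\begin{proof}
Give each ordinary node $v$ the charge $s(v)-13$, and give each rigid node $v$ the charge $s(v)-13d(v)+14$.
Let $H$ have $n$ vertices and $m$ edges.
Summing over the nodes, we have $\sum s(v)=2m$ and $\sum(d(v)-2)=2m-2n$.
So the total charge is
\[
2m-13(2m-2n)-12n_r=2\rho(H)>0.
\]
We apply one discharging rule.
\begin{enumerate}[(R1)]
\item Each heavy node $u$ sends charge $s(u)-13$ along its shortest thread to the node at the other end.
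\end{enumerate}
The \emph{load} of a thread at one of its ends is its length plus the charge that arrives there along it.
By Lemma~\ref{lem:heavy}, the load is at most $3$ if any charge arrives.
Hence every load is at most $8$.

The short cycles are pairwise disjoint.
We show that each short cycle ends with nonpositive total charge, and that every other node ends with nonpositive charge.

\mycase{1}{$v$ is a rigid node.}
If $d(v)\ge3$, the final charge is at most $8d(v)-13d(v)+14<0$.
If $d(v)=2$, the two loads sum to at most $10$ by \eqref{eq:two} when no charge arrives, and to at most $3+8$ otherwise.
So the final charge is at most $11-26+14<0$.

\mycase{2}{$C$ is a short cycle with $k$ nodes.}
By Lemma~\ref{lem:short}(a), exactly $k$ threads leave $C$.
Let $\lambda$ be the sum of their loads at $C$.
The final charge on $C$ is $2|C|+\lambda-13k$.
If $k\ge4$, this is at most $18-5k<0$.

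If $k=3$, then $\lambda\le21$.
Otherwise no charge would arrive and all three threads would have length at least $6$, which contradicts Lemma~\ref{lem:cut} as $3f(6)<30$.
So the final charge is at most $18+21-39=0$.

If $k=2$ and $|C|=9$, then Lemma~\ref{lem:short}(b) gives $\lambda\le8$.
If $k=2$ and $|C|=8$, then $\lambda\le10$, by \eqref{eq:two} when no charge arrives and by Lemma~\ref{lem:short}(b) otherwise.
In both cases the final charge is at most $0$.

\mycase{3}{$v$ is an ordinary node on no short cycle.}
If $v$ receives nothing, then its final charge is at most $0$ by (R1).
Otherwise it suffices to show that the loads at $v$ sum to at most $13$.
If $v$ receives charge along exactly one thread, the sum is at most $3+10$ by Lemma~\ref{lem:neighbor}.
If it receives along three threads, the sum is at most $9$.

Suppose that $v$ receives charge from exactly two heavy nodes $u_1$ and $u_2$.
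The sum is at most $13$ unless the third thread at $v$ has length $8$.
In that case let $X=\{v,u_1,u_2\}$.
The number of vertices of odd degree is even, so $X$ is not the set of all nodes.
The threads leaving $X$ are among the thread of length $8$ at $v$ and at most four threads of length at least $6$ at $u_1$ and $u_2$.
Since $f(8)+4f(6)=29$, this contradicts Lemma~\ref{lem:cut}.

\medskip
Thus the total charge is not positive, a contradiction.
\end{proof}

\section{Strong Edge-Coloring of Sparse Graphs}\label{sec:sparse}

In this section we deduce Theorem~\ref{thm:main}.
A cycle of length $3$, $4$, or $7$ can be strongly $5$-edge-colored only with the help of a $2$-vertex on it.
We color these cycles in advance and turn them into rigid vertices.

We need one explicit coloring.
Take a $7$-cycle $bv_0v_1\dots v_5$ with a pendant edge at each $v_i$.
Its \emph{standard coloring} gives the edges $bv_0,v_0v_1,\dots,v_4v_5,v_5b$ the colors $3,4,2,5,4,2,1$, and gives the pendant edges at $v_0,\dots,v_5$ the colors $5,1,3,1,3,5$.
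This coloring is strong.

In a strong $5$-edge-coloring, associate with each dart at a $3$-vertex $v$ the arc $(A,B)$, where $A$ is the pair of colors missing at $v$ and $B$ is the pair of colors on the other two edges at $v$.
In the standard coloring, the darts of the pendant edges at $v_0,\dots,v_5$ get the arcs
\begin{equation}\label{eq:std}
(12,34),\quad(35,24),\quad(14,25),\quad(23,45),\quad(15,24),\quad(34,12).
\end{equation}
These have different tails, and only the first and last are opposite.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The second item follows from the first by Proposition~\ref{prop:mad}, because each of the four obstructions has a cycle of length at most $7$.
In the first item, necessity follows from Proposition~\ref{prop:sharp}.

For sufficiency, let $G$ be a subcubic graph with $\mad(G)<\frac{13}{6}$ that contains none of the four obstructions.
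Regard all vertices of $G$ as ordinary.
Then every nonempty subgraph of $G$ has positive potential.
A \emph{core} is a subgraph that is maximal under inclusion among the subgraphs isomorphic to $C_3$, $C_4$, $C_7$, or $\Theta_{2,5,8}$.
These four graphs have potentials $3$, $4$, $7$, and $2$.

The cores are pairwise disjoint.
Indeed, two different cores $X$ and $Y$ that meet must share an edge, and $\rho(X\cup Y)=\rho(X)+\rho(Y)-\rho(X\cap Y)$.
If one of them is a cycle, then $X\cap Y$ is a forest with an edge, so $\rho(X\cup Y)\le7+7-14=0$.
Otherwise $X\cap Y$ is a proper subgraph of $\Theta_{2,5,8}$, so $\rho(X\cup Y)\le2+2-7<0$.
Both are impossible.

A subgraph of potential at most $7$ has no ear of length at most $2$.
Hence the edges of $G$ incident to a core $X$ form a graph $X^+$ that consists of $X$ and some pendant edges.
We now choose a strong $5$-edge-coloring of $X^+$.

\mycase{1}{$X$ is a cycle.}
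If $X=C_3$, then $X^+$ has at most five edges, since $G$ contains no $S_3$.
If $X=C_4$, then $X^+$ has at most one pendant edge or has two at opposite vertices, since $G$ contains no $S_4$.
Two such edges may share the fifth color.
If $X=C_7$, then some vertex $b$ of $X$ has degree two in $G$, since $G$ contains no $S_7$, and we use the standard coloring.

\mycase{2}{$X$ consists of a $7$-cycle $C$ and an ear $Q=x_0x_1\dots x_8$.}
Again some vertex $b$ of $C$ has degree two in $G$.
If possible, choose $b$ so that it is not the common neighbor of $x_0$ and $x_8$.
Give the edges incident to $C$ the standard coloring.
If $\{x_0,x_8\}\ne\{v_0,v_5\}$, then by \eqref{eq:std} the arcs on the end darts of $Q$ are not opposite.
So Table~\ref{tab:L} provides a walk for $Q$.
Color $Q$ with the labels of this walk, and give each pendant edge on $Q$ the remaining label at its vertex.

Otherwise we may assume that $x_0=v_0$ and $x_8=v_5$, and $b$ is the only $2$-vertex of $G$ on $C$.
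Since $X^+\ne T$, some $x_i$ with $1\le i\le7$ has degree two in $G$.
Take a second copy of the standard coloring, and map $x_1,\dots,x_7$ in order around its cycle so that $x_i$ goes to the $2$-vertex.
Copy the colors to $Q$ and its pendant edges, giving both $x_0x_1$ and $x_7x_8$ the color of the edge between the images of $x_7$ and $x_1$.
The other colors at $x_1$ are different from the other colors at $x_7$.
So we may permute the colors of this copy to make $x_0x_1$ and $x_7x_8$ have color $5$, with the other colors at $x_1$ in $\{1,2\}$ and those at $x_7$ in $\{3,4\}$.
The colors at $v_0$ are $3,4,5$ and those at $v_5$ are $1,2,5$.
Hence the two colorings combine to a strong coloring of $X^+$.

\medskip
Form a marked graph $H$ from $G$ by deleting the edges of each core $X$ and identifying its vertices into one rigid vertex.
Prescribe to each dart at this vertex the arc associated with it by the coloring of $X^+$.
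Every core has potential at most $7$, so all nonempty subgraphs of $H$ have positive potential.

There is no cycle of type (B1) in $H$, since $G$ is simple and its cycles of lengths $3$, $4$, and $7$ lie in cores.
A cycle of type (B2) or (B3) would be an ear of length at most $8$ on a core $X$.
This forces $\rho(X)\ge6$, so $X$ is a $7$-cycle.
By \eqref{eq:std}, the ear has length $8$ and joins $v_0$ to $v_5$.
Then $X$ lies in a copy of $\Theta_{2,5,8}$, contrary to its maximality.

By Theorem~\ref{thm:marked}, $H$ has a coloring.
Give each edge of $H$ the label of its arcs.
On the core with rigid vertex $z$, use the chosen coloring permuted by $g_z$.
We check that, for each edge $vv'$ of $G$, the edges incident to $v$ or $v'$ have different colors.
If $vv'$ lies in a core $X$, this holds because the coloring of $X^+$ is strong.
Otherwise the dart of $vv'$ at $v$ has some arc $(A,B)$.
The other edges at $v$ have different colors from $B$, the other edges at $v'$ have different colors from $A$, and the color of $vv'$ is outside $A\cup B$.
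Thus $\sci\le5$.
\end{proof}

Two questions remain open.
The first is to find the least $g$ such that all subcubic planar graphs of girth at least $g$ are strongly $5$-edge-colorable.
Theorem~\ref{thm:main} and the graph $\ex_3(\Theta_{4,4,5})$ give $9\le g\le26$, and we have not determined the value.
The second is how far the bound on $\mad(G)$ can be raised if more obstructions are allowed.
By the first item of Theorem~\ref{thm:main}, four obstructions account for everything below $2+\frac16$, and any larger bound requires at least a fifth.

\end{document}
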